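\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\rr}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\oS}{\overline S}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\SP}{\textup{\textsf{\#P}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}

\title[Quadratic correlation inequalities]{Quadratic correlation inequalities\\ for linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all inequalities of the form $\sum_S c(S)\,p(S)\,p(\oS)\ge 0$ that hold in every finite poset, where $p(S)$ is the probability that $x$ precedes $y_i$ for all $i\in S$ in a random linear extension. The answer is a finite test over set partitions. Shepp's XYZ inequality is the first nontrivial case, and there are infinitely many others which do not follow from the FKG condition, or from any valid inequalities with fewer events. We show that every nontrivial valid inequality is strict on antichains, extending a theorem of Fishburn. The same test describes all inequalities of Fishburn type for linear extensions and for $P$-partitions. Each of these has a multivariate version and a combinatorial interpretation, which answers a question of Chan and Pak.
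\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Correlation inequalities for posets are usually found by locating a distributive lattice and applying the FKG inequality \cite{FKG} or the Ahlswede--Daykin (AD) inequality \cite{AD}. This method does not tell us when the search is over. Do linear extensions satisfy inequalities which the lattice condition cannot see? When an inequality is true, must it have a multivariate version, or a counting proof?

In this paper we answer these questions for the class of quadratic inequalities which contains the XYZ inequality and Fishburn's inequality. The results can be approached from two directions, and we describe both before stating them in later sections.

\subsection*{Poset theoretic perspective}
The \emph{XYZ inequality} of Shepp \cite{She} says that the events ``$x$ precedes $y$'' and ``$x$ precedes $z$'' are nonnegatively correlated in a uniform random linear extension. Shepp's proof takes a limit in the FKG inequality. Fishburn \cite{Fis} proved that the inequality is strict on antichains, and for that purpose introduced the inequality for order ideals which now bears his name. Winkler \cite{Win} and Brightwell \cite{Bri} classified the pairs of events that are correlated in all posets. In the setting of \cite{Win}, nothing goes beyond the XYZ inequality.

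These classifications compare one product of two probabilities with another. When sums of products are allowed, the picture changes. For example, we prove that
\begin{equation}\label{eq:four}
p_{1234}+p_{12}\,p_{34}+p_{13}\,p_{24}+p_{14}\,p_{23}\ >\ p_{1}\,p_{234}+p_{2}\,p_{134}+p_{3}\,p_{124}+p_{4}\,p_{123}
\end{equation}
for every antichain $\{x,y_1,\dots,y_4\}$ in every poset. Here $p_{12}$ is the probability that $x$ precedes both $y_1$ and $y_2$, etc. The analogous inequality is false for general FKG measures.

Our main result (Theorem~\ref{t:main}) describes \emph{all} inequalities of this shape, for any number of elements $y_i$. Such an inequality holds for all posets if and only if its coefficients pass one linear test for each set partition. Unless it is an identity, it is then strict on all antichains. The list never stabilizes: for each even $m$, there is an inequality with $m$ events which does not follow from the inequalities, of any degree, with fewer events (Theorem~\ref{t:indep}). We also find all linear inequalities between the covariances of these events (Theorem~\ref{t:cov}).

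\subsection*{Algebraic combinatorics perspective}
Lam and Pylyavskyy \cite{LP} proved a monomial positivity inequality for products of skew Schur functions and of $P$-partition generating functions, by an injection called the \emph{cell transfer}. Its Schur positive version \cite{LPP} rests on Temperley--Lieb immanants \cite{RS}, which expand all products of complementary minors in one family of positive terms. See \cite{CCPS} for a recent four functions version.

For general posets, Chan and Pak \cite{CP} used a multivariate AD inequality to prove a self-dual and multivariate extension of Fishburn's inequality. They asked for a combinatorial interpretation of the defect in the case of linear extensions, and for equality conditions \cite[\S11.2]{CP}. Equality conditions for Fishburn's inequality were later obtained in \cite{CP-eq}.

We show that set partitions play the same role for general posets as Temperley--Lieb diagrams do for minors. As a consequence, an inequality of Fishburn type which holds for the \emph{numbers} of $P$-partitions of all posets automatically holds coefficientwise (Theorem~\ref{t:PP}). Its version for linear extensions then has defect in $\SP$ (Theorem~\ref{t:Fish}). The case of two ideals recovers the multivariate Fishburn inequalities of \cite{CP}, and answers the first question above.

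\subsection*{Method and scope}
The proofs are elementary. We fix the pointwise minimum and maximum of two order preserving maps, and exchange the two maps on connected clusters. This device is not new, and alternating inequalities such as \eqref{eq:four} have known analogues for ferromagnets and for Boolean constraint problems; see \S\ref{ss:credit}. What we add is the classification, together with the strictness and independence theorems. We do not settle whether the defect of the XYZ inequality is in $\SP$. We prove this only up to a factor $4^n$ (Proposition~\ref{p:SP}).

\subsection*{Paper structure}
Section~\ref{s:not} contains the notation. We state the results for linear extensions in Section~\ref{s:LE}, and for $P$-partitions in Section~\ref{s:PP}. The cluster lemma is given in Section~\ref{s:cluster}. We apply it to inequalities of Fishburn type in Section~\ref{s:proof-Fish}, and of XYZ type in Section~\ref{s:proof-XYZ}. In Section~\ref{s:converse} we construct posets which show that there are no other inequalities. Section~\ref{s:fin} has final remarks.

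\section{Background, definitions and notation}\label{s:not}

\subsection{Basic notation}
Let $[m]=\{1,\dots,m\}$, and write $\oS=[m]-S$ for $S\subseteq[m]$. We use $\one[\,\cdot\,]$ for the indicator of a condition. For a polynomial $F$, we write $F\geqslant_{\mathbf z}0$ if all its coefficients are nonnegative. We use one standard fact about $\SP$. A sum of polynomial time computable nonnegative integers, taken over a polynomial time recognizable set of strings of polynomial length, is a $\SP$ function.

\subsection{Posets and linear extensions}
Let $\cP=(X,\prec)$ be a poset with $n$ elements. A \emph{linear extension} is an order preserving bijection $L:X\to[n]$. For $Y\subseteq X$, let $e(Y)$ be the number of linear extensions of the induced subposet, and let
\[
\vol(Y):=e(Y)/|Y|!
\]
be the volume of the \emph{order polytope} of order preserving maps $Y\to[0,1]$. We set $e(\varnothing)=1$. A uniform random point of the order polytope induces a uniform random linear extension.

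Let $\Omega(Y,t)$ be the number of order preserving maps $Y\to\{0,\dots,t\}$, called \emph{$P$-partitions}. Then
\begin{equation}\label{eq:asy}
\Omega(Y,t)\sim\vol(Y)\,t^{|Y|}\qquad\text{as } t\to\infty.
\end{equation}
We write $\cC_k$ and $\cA_k$ for the chain and the antichain with $k$ elements, and $\oplus$ for the linear sum of posets. A \emph{lower ideal} is a downward closed subset.

\subsection{Admissible functions}
For a set partition $\pi$ of $[m]$, let $\cB(\pi)$ be the family of all unions of blocks of $\pi$, including $\varnothing$. For a function $c:2^{[m]}\to\rr$, define
\[
\langle c,\pi\rangle:=\sum_{S\in\cB(\pi)}c(S).
\]
We call $c$ \emph{admissible} if $\langle c,\pi\rangle\ge0$ for all $\pi$. For a function $F$ on $2^{[m]}$ with real or polynomial values, let
\[
Q_c(F):=\sum_{S\subseteq[m]}c(S)\,F(S)\,F(\oS).
\]
We call $c$ \emph{trivial} if $c(S)+c(\oS)=0$ for all $S$, that is, if $Q_c$ vanishes identically.

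The main example is $\alt(S):=(-1)^{|S|}$. It is admissible, since
\begin{equation}\label{eq:alt}
\langle\alt,\pi\rangle=\prod_{\beta\in\pi}\bigl(1+(-1)^{|\beta|}\bigr),
\end{equation}
and it is nontrivial when $m$ is even.

For a nonempty $T\subseteq[m]$, let $\pi_T$ be the partition whose blocks are $T$ and the singletons outside $T$. Note that
\begin{equation}\label{eq:piT}
\one[S\in\cB(\pi_T)]=\one[T\subseteq S]+\one[T\subseteq\oS].
\end{equation}

\subsection{Sunflowers and cubes}\label{ss:cubes}
A \emph{sunflower} in $\cP$ consists of a lower ideal $A$ and pairwise disjoint sets $A_1,\dots,A_m\subseteq X-A$, such that each $A\cup A_i$ is a lower ideal. The sets
\[
A(S):=A\cup\bigcup_{i\in S}A_i
\]
are then lower ideals. A \emph{cube} is a pair of sunflowers $(A;A_1,\dots,A_m)$ and $(B;B_1,\dots,B_m)$ such that $A(S)\subseteq B(S)$ for all $S\subseteq[m]$. For a cube, we write
\[
X_S:=B(S)-A(S),\qquad N:=|X_S|+|X_{\oS}|.
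\]
The number $N$ does not depend on $S$. The sets $A_i\cup B_i$ are pairwise disjoint, because $A_i\subseteq B\cup B_i$ does not meet $B_j$ for $j\ne i$.

When $m=2$, any lower ideals $I\subseteq J$ and $I'\subseteq J'$ give a cube with
\begin{equation}\label{eq:square}
\begin{aligned}
X_{\{1\}}&=J-I, & X_\varnothing&=(J\cap J')-(I\cap I'),\\
X_{\{2\}}&=J'-I', \qquad & X_{\{1,2\}}&=(J\cup J')-(I\cup I').
\end{aligned}
\end{equation}

\section{Linear extensions}\label{s:LE}

\subsection{The XYZ inequality}
Fix $x\in X$ and subsets $Y_1,\dots,Y_m\subseteq X-x$. For a uniform random linear extension $L$, define
\begin{equation}\label{eq:p}
p(S):=\mathbf P\bigl[\,L(x)<L(y)\ \text{ for all } i\in S \text{ and } y\in Y_i\,\bigr].
\end{equation}
By the \emph{antichain case} we mean that $Y_i=\{y_i\}$, where $x,y_1,\dots,y_m$ are distinct and pairwise incomparable.

\begin{thm}[XYZ inequality \cite{She,Fis}]\label{t:XYZ}
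Let $m=2$ and $Y_i=\{y_i\}$. Then $p(\{1,2\})\ge p(\{1\})\,p(\{2\})$. The inequality is strict in the antichain case.
\end{thm}

Since $p(\varnothing)=1$, this is the inequality $Q_\alt(p)\ge0$ for $m=2$.

\subsection{Main result}

\begin{thm}\label{t:main}
For a function $c:2^{[m]}\to\rr$, the following are equivalent:
\begin{enumerate}
\item $c$ is admissible,
\item $Q_c(p)\ge0$ for all finite posets and all $x,Y_1,\dots,Y_m$,
\item $Q_c(p)\ge0$ for all finite posets, in the antichain case.
\end{enumerate}
Moreover, if $c$ is admissible and nontrivial, then $Q_c(p)>0$ always holds in the antichain case.
\end{thm}

Taking $c=\alt$ gives the following sequence of inequalities. It starts with Theorem~\ref{t:XYZ} and \eqref{eq:four}.

\begin{cor}[higher XYZ inequalities]\label{c:higher}
For every even $m\ge2$, we have
\begin{equation}\label{eq:higher}
\sum_{S\subseteq[m]}(-1)^{|S|}\,p(S)\,p(\oS)\ \ge\ 0,
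\end{equation}
and the inequality is strict in the antichain case.
\end{cor}

\begin{rem}\label{r:FKG}
The FKG condition does not imply \eqref{eq:higher}. We use a function from \cite{BDGJM}. Let $m=4$ and $(w_0,\dots,w_4)=(1,1,1,2,4)$. This sequence is log-convex, so the probability measure $\mu(S)\propto w_{|S|}\,\varepsilon^{|S|}$ on $2^{[4]}$ is log-supermodular. Let $F(S)$ be the probability that a $\mu$-random set contains $S$. Then $F(S)=w_{|S|}\,\varepsilon^{|S|}(1+O(\varepsilon))$, so
\[
Q_\alt(F)=2\,(4-4\cdot2+3\cdot 1)\,\varepsilon^4+O(\varepsilon^5),
\]
which is negative for small $\varepsilon>0$.
\end{rem}

In fact, each inequality \eqref{eq:higher} is independent of everything that comes before it. Call a function on $2^{[k]}$ \emph{realizable} if it is a limit of functions \eqref{eq:p}, over arbitrary posets and subsets $Y_1,\dots,Y_k$. A realizable function satisfies every nonstrict polynomial inequality with $k$ events that is valid for all posets.

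\begin{thm}\label{t:indep}
For every even $m\ge2$, there is a function $F:2^{[m]}\to(0,1]$ with $F(\varnothing)=1$ and $Q_\alt(F)<0$, which has the following property. For all $k<m$ and all $R_0,R_1,\dots,R_k\subseteq[m]$, the function
\begin{equation}\label{eq:minor}
S\ \longmapsto\ F\Bigl(R_0\cup\bigcup_{j\in S}R_j\Bigr)\Big/F(R_0),\qquad S\subseteq[k],
\end{equation}
is realizable.
\end{thm}

Thus no finite list of valid inequalities implies all the others, even if we may intersect events and condition on them.

\subsection{Covariances}
For distinct elements $x,y_1,\dots,y_m$, let $\xi_i:=\one[L(x)<L(y_i)]$. The XYZ inequality says that the covariance matrix of $(\xi_1,\dots,\xi_m)$ has nonnegative entries. Here are all homogeneous linear constraints on this matrix.

\begin{thm}\label{t:cov}
Let $(c_{ij})$ be a real $m\times m$ matrix. The inequality
\[
\sum_{i,j\in[m]}c_{ij}\Cov(\xi_i,\xi_j)\ \ge\ 0
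\]
holds for all finite posets and all distinct $x,y_1,\dots,y_m$, if and only if $\sum_{i,j\in T}c_{ij}\ge0$ for all $T\subseteq[m]$.
\end{thm}

In other words, these covariance matrices generate a dense subcone of the \emph{correlation cone}, see \cite{DL}.

\subsection{Inequalities of Fishburn type}
For a cube, we write $Q_c(\vol)$ for the value of $Q_c$ on the function $S\mapsto\vol(X_S)$.

\begin{thm}\label{t:Fish}
A function $c:2^{[m]}\to\rr$ is admissible if and only if $Q_c(\vol)\ge0$ for all cubes in all finite posets. For every fixed admissible $c$ with integer values, the defect
\begin{equation}\label{eq:defect}
N!\,Q_c(\vol)=\sum_{S\subseteq[m]}c(S)\binom{N}{|X_S|}\,e(X_S)\,e(X_{\oS})
\end{equation}
is a $\SP$ function of the poset and the cube.
\end{thm}

For the cube \eqref{eq:square}, take $c(\varnothing)=1$, $c(\{1\})=-1$, and $c=0$ otherwise. This $c$ is admissible, and gives the generalized Fishburn inequality \cite[Thm~3.4]{CP}:
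\begin{equation}\label{eq:genFish}
\vol(X_\varnothing)\,\vol(X_{\{1,2\}})\ \ge\ \vol(X_{\{1\}})\,\vol(X_{\{2\}}).
\end{equation}
Fishburn's original inequality \cite{Fis} is the case $I=I'=\varnothing$. So both have a combinatorial interpretation; see Remark~\ref{r:inj} for the injection.

For the alternating inequalities, the equality conditions are explicit. Let $\Gamma$ be the graph obtained from the comparability graph of $B([m])-A$ by adding new vertices $1,\dots,m$, and joining $i$ to all elements of $A_i\cup B_i$.

\begin{thm}\label{t:eq}
We have $Q_\alt(\vol)=0$ if and only if some connected component of $\Gamma$ contains an odd number of the vertices $1,\dots,m$.
\end{thm}

In particular, \eqref{eq:genFish} is an equality exactly when $1$ and $2$ lie in different components of $\Gamma$, cf.\ \cite{CP-eq}.

\section{$P$-partitions}\label{s:PP}

\subsection{Multivariate inequalities}
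Fix a set $E$ of pairs $(a,b)$ with $a\prec b$, which we call \emph{strict}. Take a variable $z_{a,j}$ for each $a\in X$ and $0\le j\le t$. For $Y\subseteq X$, let
\[
K(Y):=\sum_f\ \prod_{a\in Y}z_{a,f(a)}.
\]
The sum is over order preserving maps $f:Y\to\{0,\dots,t\}$ with $f(a)<f(b)$ for all strict pairs $(a,b)$ in $Y$. For a cube, let $Q_c(\Omega)$ and $Q_c(K)$ be the values of $Q_c$ on $S\mapsto\Omega(X_S,t)$ and on $S\mapsto K(X_S)$.

\begin{thm}\label{t:PP}
For a function $c:2^{[m]}\to\rr$, the following are equivalent:
\begin{enumerate}
\item $c$ is admissible,
\item $Q_c(K)\geqslant_{\mathbf z}0$ for all finite posets, all cubes, all $E$ and all $t\ge0$,
\item $Q_c(\Omega)\ge0$ for all finite posets, all cubes and all $t\ge0$.
\end{enumerate}
\end{thm}

When $m=2$ and $E=\varnothing$, the substitutions $z_{a,j}\gets q_a^j$ and $z_{a,j}\gets z_j$ give the two multivariate Fishburn inequalities of \cite{CP}.

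\begin{proof}[Proof of $(2)\Rightarrow(3)\Rightarrow(1)$, given Theorem~\ref{t:Fish}]
For the first implication, take $E=\varnothing$ and set all variables to $1$. For the second, \eqref{eq:asy} gives $t^{-N}Q_c(\Omega)\to Q_c(\vol)$.
\end{proof}

\subsection{Schur polynomials}

\begin{cor}\label{c:Schur}
Let $c$ be admissible, and let $X_S$ be the skew shapes given by a cube in a Young diagram. Then $\sum_S c(S)\,s_{X_S}\,s_{X_{\oS}}$ is monomial positive.
\end{cor}

\begin{proof}
In Theorem~\ref{t:PP}, let $E$ consist of the pairs of vertically adjacent squares, and set $z_{a,j}\gets z_j$.
\end{proof}

The case $m=2$ is the Lam--Pylyavskyy inequality \cite{LP}. For an example with $m=4$, the four squares that can be added to the diagram $(3,2,1)$ show that
\begin{multline*}
s_{321}s_{4321}+s_{431}s_{3221}+s_{422}s_{3311}+s_{4211}s_{332}\\
-s_{421}s_{3321}-s_{331}s_{4221}-s_{322}s_{4311}-s_{3211}s_{432}
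\end{multline*}
is monomial positive.

\section{The cluster lemma}\label{s:cluster}

Let $\cP=(X,\prec)$ be a finite poset. Suppose we are given a totally ordered set $V_a$ for each $a\in X$. Suppose also that for each $a\prec b$ we are given a set $R_{ab}\subseteq V_a\times V_b$ which is closed under coordinatewise minimum and maximum. A map $f$ with $f(a)\in V_a$ is \emph{valid} if $(f(a),f(b))\in R_{ab}$ for all $a\prec b$. The pointwise minimum $f\wedge g$ and maximum $f\vee g$ of two valid maps are valid.

Fix valid maps $u\le v$. Call $a\in X$ \emph{active} if $u(a)<v(a)$. Let $G=G(u,v)$ be the graph on the active elements in which $a\prec b$ are adjacent when
\[
(u(a),v(b))\notin R_{ab}\qquad\text{or}\qquad(v(a),u(b))\notin R_{ab}.
\]
If $R_{ab}$ is the relation $\le$, this says that $u(b)<v(a)$. For a set $W$ of active elements, define
\[
(f_W(a),g_W(a)):=\begin{cases}(v(a),u(a))&\text{if }a\in W,\\ (u(a),v(a))&\text{if }a\notin W.\end{cases}
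\]

\begin{lemma}\label{l:swap}
The map $W\mapsto(f_W,g_W)$ is a bijection from the unions of components of $G$ onto the pairs $(f,g)$ of valid maps with $f\wedge g=u$ and $f\vee g=v$.
\end{lemma}

\begin{proof}
Every pair of maps with minimum $u$ and maximum $v$ equals $(f_W,g_W)$ for a unique set $W$ of active elements. Let $a\prec b$. Suppose one of $a,b$ is inactive, or both lie in $W$, or both lie outside $W$. Then the restrictions of $f_W,g_W$ to $\{a,b\}$ are those of $u,v$ in some order, and so lie in $R_{ab}$. In the remaining case they are $(u(a),v(b))$ and $(v(a),u(b))$ in some order. Thus both maps are valid if and only if no edge of $G$ has exactly one endpoint in $W$.
\end{proof}

Now let $Z_1,\dots,Z_m$ be arbitrary sets of active elements. Let $G^+$ be obtained from $G$ by adding vertices $1,\dots,m$ and joining $i$ to all elements of $Z_i$. Denote by $\pi(u,v)$ the partition of $[m]$ induced by the components of $G^+$. Denote by $\kappa(u,v)$ the number of components of $G^+$ disjoint from $[m]$.

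\begin{lemma}[cluster lemma]\label{l:cluster}
Let $S\subseteq[m]$. The number of pairs $(f,g)$ of valid maps with $f\wedge g=u$ and $f\vee g=v$, such that
\[
f=v\ \text{ on } Z_i\ \text{ for } i\in S,\qquad f=u\ \text{ on } Z_i\ \text{ for } i\notin S,
\]
is equal to $2^{\kappa(u,v)}\,\one[S\in\cB(\pi(u,v))]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:swap}, we are counting the sets $W$ of active elements for which $W\cup S$ is a union of components of $G^+$. There are none unless $S\in\cB(\pi(u,v))$. In that case $S$ determines which components meeting $[m]$ are used, and the other components are chosen freely.
\end{proof}

\section{Proof of the inequalities of Fishburn type}\label{s:proof-Fish}

\subsection{Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{t:PP}}\label{ss:proof-PP}
Let $V_a=\{-\infty,0,1,\dots,t,\infty\}$ for all $a$. Let $R_{ab}$ consist of the pairs $(r,s)$ with $r\le s$, where for a strict pair $(a,b)$ we exclude $(r,r)$ with $r$ finite.

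This set is closed under minimum. Indeed, suppose $(r,s),(r',s')\in R_{ab}$ have minimum $(j,j)$, where $s=j$, say. Then $j\le r\le s=j$, so $(j,j)=(r,s)\in R_{ab}$. The argument for the maximum is the same.

Say that a valid map has \emph{type $S$} if it equals $-\infty$ exactly on $A(S)$, and equals $\infty$ exactly outside $B(S)$. Since $A(S)\subseteq B(S)$ are lower ideals, restriction to $X_S$ is a bijection from valid maps of type $S$ onto the maps enumerated by $K(X_S)$.

If $f$ has type $S$ and $g$ has type $\oS$, then $u=f\wedge g$ has type $[m]$ and $v=f\vee g$ has type $\varnothing$. Conversely, fix valid maps $u\le v$ of types $[m]$ and $\varnothing$, and put $Z_i:=A_i\cup B_i$. There are three kinds of values: $-\infty$, finite, and $\infty$. The values $u(a)$ and $v(a)$ are of different kinds if and only if $a$ lies in some $Z_i$. In particular, such elements are active.

Recall that the sets $Z_i$ are disjoint. So on $Z_i$, a map of type $S$ has values of the same kinds as $u$ if $i\in S$, and as $v$ if $i\notin S$. It follows that a pair $(f,g)$ of valid maps with minimum $u$ and maximum $v$ has types $(S,\oS)$ if and only if $f=u$ on $Z_i$ for $i\in S$, and $f=v$ on $Z_i$ for $i\notin S$. Apply Lemma~\ref{l:cluster} to $\oS$, and note that $\cB(\pi)$ is closed under complements. The number of these pairs is
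\begin{equation}\label{eq:count}
2^{\kappa(u,v)}\,\one[S\in\cB(\pi(u,v))].
\end{equation}

Let $\mathbf z^f$ be the product of $z_{a,f(a)}$ over all $a$ with $f(a)$ finite. Then $\mathbf z^f\mathbf z^g=\mathbf z^u\mathbf z^v$. Multiplying \eqref{eq:count} by $c(S)\,\mathbf z^u\mathbf z^v$ and summing, we obtain
\[
Q_c(K)=\sum_{(u,v)}2^{\kappa(u,v)}\,\langle c,\pi(u,v)\rangle\,\mathbf z^u\mathbf z^v\ \geqslant_{\mathbf z}\ 0.
\]
This completes the proof. \qed

\subsection{The inequality and the $\SP$ claim in Theorem~\ref{t:Fish}}\label{ss:proof-Fish}
In the construction above, take $E=\varnothing$ and $t=N$. Call a pair of maps \emph{standard} if their finite values, taken together, are $1,\dots,N$, each occurring once. A pair $(f,g)$ is standard if and only if $(f\wedge g,f\vee g)$ is standard. The number of standard pairs of valid maps of types $(S,\oS)$ is $\binom N{|X_S|}e(X_S)\,e(X_{\oS})$. Therefore \eqref{eq:count} gives
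\begin{equation}\label{eq:interp}
N!\,Q_c(\vol)=\sum_{(u,v)}2^{\kappa(u,v)}\,\langle c,\pi(u,v)\rangle,
\end{equation}
where the sum is over standard pairs of valid maps $u\le v$ of types $[m]$ and $\varnothing$.

For an admissible $c$, all terms are nonnegative. The pairs $(u,v)$ can be recognized in polynomial time, and each term is computed from the components of $G^+$. For an integer $c$, the sum is therefore in $\SP$. \qed

\begin{rem}\label{r:inj}
For \eqref{eq:genFish}, this argument gives the following injection. Take a standard pair $(f,g)$ of types $(\{1\},\{2\})$, and exchange $f$ and $g$ on the component of the vertex $2$ in $G^+$. The result is a standard pair of types $(\{1,2\},\varnothing)$. It has the same graph $G^+$, so the same rule recovers $(f,g)$.
\end{rem}

\subsection{Proof of Theorem~\ref{t:eq}}
For each pair $(u,v)$ in \eqref{eq:interp}, the active elements lie in $B([m])-A$, so $G^+$ is a subgraph of $\Gamma$. Suppose a component of $\Gamma$ contains an odd number of the vertices $1,\dots,m$. Then every $\pi(u,v)$ has a block of odd size, and all terms vanish by \eqref{eq:alt}.

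Suppose there is no such component. Choose $u$ of type $[m]$ with finite values $1,\dots,|X_{[m]}|$, and choose $v$ of type $\varnothing$ with the remaining values in $[N]$. Then $u(b)<v(a)$ for all $a,b\in B([m])-A$, and $u=v$ elsewhere. So $u\le v$ and $G^+=\Gamma$. By \eqref{eq:alt}, this pair contributes a positive term to \eqref{eq:interp}. \qed

\section{Proof of the inequalities of XYZ type}\label{s:proof-XYZ}

\subsection{An exact model}
As in \cite{She}, we measure all values relative to the value at $x$. We avoid the limit in that paper by using an exponential weight, and this is what makes strictness accessible.

Add a new minimum $\hat0$ and a new maximum $\hat1$ to $\cP$, and call the new ground set $\widehat X$. Apply Section~\ref{s:cluster} to this poset, with $V_x=\{0\}$, with $V_a=\rr$ for $a\ne x$, and with every $R_{ab}$ equal to $\le$. The valid maps form a cone in $\rr^{n+1}$. Give this cone the measure
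\[
d\nu(f)=\exp\bigl(f(\hat0)-f(\hat1)\bigr)\,df.
\]

Up to a null set, the cone is the disjoint union of chambers indexed by the linear extensions of $\cP$. In a chamber, the $n+1$ gaps between consecutive values are coordinates with Jacobian $\pm1$. They range independently over $(0,\infty)$, and their sum is $f(\hat1)-f(\hat0)$. So each chamber has measure $1$, and
\begin{equation}\label{eq:model}
e(X)\,p(S)=\nu\bigl\{f:\ f>0\text{ on }Y_i\text{ for all }i\in S\bigr\}.
\end{equation}

Let $\Sigma$ be the set of pairs of valid maps $u\le v$ such that the numbers $u(a),v(a)$, for $a\in\widehat X-x$, are all distinct and nonzero. For a fixed $W\subseteq\widehat X-x$, the map $(u,v)\mapsto(f_W,g_W)$ permutes the coordinates of $\rr^{2n+2}$. It also preserves the density of $\nu\otimes\nu$, since $f_W+g_W=u+v$. Thus Lemma~\ref{l:swap} gives, for every bounded measurable function $H$,
\begin{equation}\label{eq:fold}
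\iint H(f,g)\,d\nu(f)\,d\nu(g)=\iint_\Sigma\ \sum_W H(f_W,g_W)\,d\nu(u)\,d\nu(v),
\end{equation}
where $W$ runs over the unions of components of $G(u,v)$.

\subsection{Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{t:main}}
Let $H_S(f,g)$ be the indicator of the event that $f>0$ on $Y_i$ for all $i\in S$, and $g>0$ on $Y_i$ for all $i\notin S$. By \eqref{eq:model}, its integral is $e(X)^2\,p(S)\,p(\oS)$.

Let $\Sigma^+$ be the set of $(u,v)\in\Sigma$ with $v>0$ on $Y_1\cup\dots\cup Y_m$. Pairs outside $\Sigma^+$ contribute nothing to \eqref{eq:fold}. For $(u,v)\in\Sigma^+$, put
\[
Z_i:=\{y\in Y_i:\ u(y)<0\}.
\]
Then $H_S(f_W,g_W)=1$ if and only if $f_W=v$ on $Z_i$ for $i\in S$, and $f_W=u$ on $Z_i$ for $i\notin S$. By Lemma~\ref{l:cluster},
\[
e(X)^2\,p(S)\,p(\oS)=\sum_\pi w_\pi\,\one[S\in\cB(\pi)],
\]
where the weights
\begin{equation}\label{eq:w}
w_\pi:=\iint_{\Sigma^+}2^{\kappa(u,v)}\,\one[\pi(u,v)=\pi]\,d\nu(u)\,d\nu(v)\ \ge\ 0
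\end{equation}
do not depend on $S$. Therefore
\begin{equation}\label{eq:expansion}
e(X)^2\,Q_c(p)=\sum_\pi w_\pi\,\langle c,\pi\rangle,
\end{equation}
which is nonnegative for an admissible $c$. \qed

\subsection{Proof of strictness in Theorem~\ref{t:main}}
We first show that in the antichain case, $w_{\pi_T}>0$ for every nonempty $T\subseteq[m]$. Split $\widehat X-x$ into three sets:
\[
D:=\{a:\ a\prec x\},\qquad M:=\{a:\ a\preceq y_i\text{ for some }i\in T\}-D,
\]
and the set $U$ of the remaining elements. By the antichain assumption, $x$ is incomparable to all elements of $M$. Also, $y_i\in M$ for $i\in T$, and $y_i\in U$ for $i\notin T$. The sets $D$ and $D\cup M\cup\{x\}$ are lower ideals, and $\hat1\in U$.

Choose an injective order preserving map $\lambda:\widehat X\to(0,1)$. Let $u(x)=v(x)=0$, and
\[
(u,v):=\begin{cases}
(\lambda-3,\ \lambda-2)&\text{on }D,\\
(\lambda-1,\ \lambda+1)&\text{on }M,\\
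(\lambda,\ \lambda+2)&\text{on }U.
\end{cases}
\]
The map $u$ lists the parts in the order $D,M,x,U$, and $v$ lists them in the order $D,x,M,U$. So both are valid, and $(u,v)\in\Sigma^+$.

We have $Z_i=\{y_i\}$ for $i\in T$, and $Z_i=\varnothing$ otherwise. For $i\in T$, the element $y_i$ is adjacent to $\hat1$ in $G(u,v)$, since $u(\hat1)<1<v(y_i)$. Hence $\pi(u,v)=\pi_T$. All of this depends only on the relative order of the values, so it persists in a neighborhood of $(u,v)$. Thus $w_{\pi_T}>0$.

Now suppose that $c$ is admissible and $Q_c(p)=0$. By \eqref{eq:expansion}, we have $\langle c,\pi_T\rangle=0$ for all nonempty $T$. By \eqref{eq:piT}, this says that
\[
\sum_{S\supseteq T}\bigl(c(S)+c(\oS)\bigr)=0\qquad\text{for all nonempty }T\subseteq[m].
\]
Downward induction on $|T|$ gives $c(T)+c(\overline T)=0$ for all nonempty $T$. The equation for $T=\varnothing$ is the same as that for $T=[m]$. So $c$ is trivial. \qed

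\subsection{Proof of the ``if'' part of Theorem~\ref{t:cov}}
Let $f,g$ be independent with law $\nu/e(X)$, and put $\delta_i:=\one[f(y_i)>0]-\one[g(y_i)>0]$. Then $\mathbf E[\delta_i\delta_j]=2\Cov(\xi_i,\xi_j)$.

Condition on $u=f\wedge g$ and $v=f\vee g$. By \eqref{eq:fold}, the components of $G(u,v)$ belong to $W$ independently, each with probability $1/2$. For a component $C$, let $T_C$ be the set of $i$ with $y_i\in C$ and $u(y_i)<0<v(y_i)$. For $i\in T_C$, we have $\delta_i=1$ if $C\subseteq W$, and $\delta_i=-1$ otherwise. If $i$ lies in no $T_C$, then $\delta_i=0$. Therefore
\[
\mathbf E\Bigl[\,\sum_{i,j}c_{ij}\,\delta_i\delta_j\ \Big|\ u,v\Bigr]=\sum_C\ \sum_{i,j\in T_C}c_{ij}\ \ge\ 0,
\]
and we take the expectation. \qed

\subsection{Counting the defect}

\begin{prop}\label{p:SP}
For every fixed admissible $c$ with integer values, $4^n\,e(X)^2\,Q_c(p)$ is a $\SP$ function of $(\cP,x,Y_1,\dots,Y_m)$.
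\end{prop}

\begin{proof}
Divide $\Sigma^+$ into chambers, according to the relative order of $0$ and the $2n+2$ numbers $u(a),v(a)$ with $a\ne x$. The orders that occur can be recognized in polynomial time, and each determines $\pi(u,v)$ and $\kappa(u,v)$ in polynomial time.

On a chamber, $u(\hat1)-u(\hat0)+v(\hat1)-v(\hat0)$ is a linear combination of the $2n+2$ gaps with coefficients $1$ or $2$. The first and the last gap have coefficient $1$. So the chamber has measure $2^{-j}$, where $j\le2n$ is the number of coefficients equal to $2$. By \eqref{eq:w} and \eqref{eq:expansion}, the function in the proposition is the sum over chambers of the nonnegative integers $2^{2n-j+\kappa}\langle c,\pi\rangle$.
\end{proof}

\section{There are no other inequalities}\label{s:converse}

\subsection{Realizing set partitions}

\begin{lemma}\label{l:real}
Let $\pi$ be a partition of $[m]$, and let $0<\varepsilon_\beta<1$ for each block $\beta\in\pi$. The function
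\[
S\ \longmapsto\prod_{\beta\in\pi,\ \beta\cap S\ne\varnothing}\varepsilon_\beta
\]
is a limit of functions $p$ in the antichain case.
\end{lemma}

\begin{proof}
Let $\cP$ be the disjoint union of a chain $\cC_{2k+1}$ with middle element $x$, and of the posets
\[
\cQ_\beta:=\cC_{a_\beta}\oplus\cA_{|\beta|}\oplus\cC_{\ell-a_\beta-|\beta|},\qquad\beta\in\pi.
\]
The antichain in $\cQ_\beta$ consists of the elements $y_i$ with $i\in\beta$. Then $\{x,y_1,\dots,y_m\}$ is an antichain.

Take a uniform random point of the order polytope of $\cP$. Its restrictions to the parts of the disjoint union are independent. In each part, the sorted values are distributed as the order statistics of independent uniform variables in $[0,1]$. As $k\to\infty$, the value at $x$ tends to $1/2$ in probability. Hence
\[
p(S)\ \to\ \prod_{\beta\in\pi}p_\beta(S\cap\beta),
\]
where $p_\beta(T)$ is the probability that the values at $y_i$, $i\in T$, all exceed $1/2$.

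The number $\zeta$ of values below $1/2$ in $\cQ_\beta$ is binomial with parameters $\ell$ and $1/2$. For a nonempty $T\subseteq\beta$, we have
\[
\mathbf P[\zeta\le a_\beta]\ \le\ p_\beta(T)\ \le\ \mathbf P[\zeta<a_\beta+|\beta|].
\]
Take $a_\beta=\lfloor(\ell+\theta_\beta\sqrt\ell)/2\rfloor$, where $\theta_\beta$ is the $\varepsilon_\beta$-quantile of the standard normal distribution. By the central limit theorem, both bounds tend to $\varepsilon_\beta$ as $\ell\to\infty$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}
The implication $(2)\Rightarrow(3)$ is clear. Assume (3) and fix $\pi$. Let $F$ be the function in Lemma~\ref{l:real} with all $\varepsilon_\beta=\varepsilon$, so that $Q_c(F)\ge0$. A block contributes $\varepsilon^2$ to $F(S)F(\oS)$ if it meets both $S$ and $\oS$, and contributes $\varepsilon$ otherwise. Thus
\[
Q_c(F)=\varepsilon^{|\pi|}\bigl(\langle c,\pi\rangle+O(\varepsilon)\bigr),
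\]
where $|\pi|$ is the number of blocks. Letting $\varepsilon\to0$ gives $\langle c,\pi\rangle\ge0$. \qed

\subsection{End of the proof of Theorem~\ref{t:cov}}
Fix a nonempty $T\subseteq[m]$. Use the construction of Lemma~\ref{l:real} with the single block $T$ and $\varepsilon_T=1/2$. For $i\notin T$, let the $y_i$ be distinct elements above $x$ in its chain. In the limit, $\Cov(\xi_i,\xi_j)$ equals $1/4$ for $i,j\in T$, and equals $0$ otherwise. So an inequality valid for all posets has $\sum_{i,j\in T}c_{ij}\ge0$. \qed

\subsection{End of the proof of Theorem~\ref{t:Fish}}
Suppose that $Q_c(\vol)\ge0$ for all cubes, and fix $\pi$. Let $B$ be an antichain with one element $b_\beta$ for each block $\beta$. For $i\in\beta$, let $B_i$ consist of $\ell$ new maximal elements, each covering only $b_\beta$. Let $A$ and all $A_i$ be empty. This is a cube, and
\[
\vol(X_S)=\prod_{\beta\in\pi}\frac1{\ell\,|S\cap\beta|+1}\,.
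\]
A block contributes $O(\ell^{-2})$ to $\vol(X_S)\vol(X_{\oS})$ if it meets both $S$ and $\oS$, and contributes $1/(\ell|\beta|+1)$ otherwise. Hence
\[
\langle c,\pi\rangle=\lim_{\ell\to\infty}\ Q_c(\vol)\prod_{\beta\in\pi}\bigl(\ell|\beta|+1\bigr)\ \ge\ 0.
\]
This completes the proofs of Theorems~\ref{t:Fish} and~\ref{t:PP}. \qed

\subsection{Proof of Theorem~\ref{t:indep}}
Let $\alpha_{[m]}=-1$, and let $\alpha_T=2$ for all other nonempty $T\subseteq[m]$. For $\eta>0$, define
\[
F(S):=\exp\Bigl(-\eta\sum_{T:\ T\cap S\ne\varnothing}\alpha_T\Bigr).
\]
Then $F(\varnothing)=1$ and $0<F\le1$. By \eqref{eq:piT}, we have
\[
F(S)\,F(\oS)=C\exp\Bigl(\eta\sum_{T}\alpha_T\,\one[S\in\cB(\pi_T)]\Bigr),\qquad C:=\exp\Bigl(-2\eta\sum_T\alpha_T\Bigr).
\]
By \eqref{eq:alt}, $\langle\alt,\pi_T\rangle$ equals $2$ for $T=[m]$, and equals $0$ for all other $T$. Expanding in $\eta$, we get $Q_\alt(F)=C\,(-2\eta+O(\eta^2))$. Fix $\eta$ so small that this is negative.

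Now let $k<m$ and $R_0,\dots,R_k\subseteq[m]$. Put $\tau(T):=\{j\in[k]:T\cap R_j\ne\varnothing\}$. For a nonempty $J\subseteq[k]$, let $\gamma_J$ be the sum of $\alpha_T$ over all $T$ with $T\cap R_0=\varnothing$ and $\tau(T)=J$. The function \eqref{eq:minor} is
\begin{equation}\label{eq:cover}
S\ \longmapsto\prod_{J:\ J\cap S\ne\varnothing}e^{-\eta\gamma_J}.
\end{equation}

We claim that all $\gamma_J\ge0$. The only negative term $\alpha_{[m]}$ occurs when $R_0=\varnothing$ and $J=\tau([m])$. In that case, form $T$ by choosing one element from each nonempty $R_j$. Then $\tau(T)=J$ and $|T|\le k<m$, so $\gamma_J\ge2-1>0$.

Apply Lemma~\ref{l:real} with singleton blocks, taking one element $y_J$ with parameter $e^{-\eta\gamma_J}$ for each $J$ with $\gamma_J>0$. Let $Y_j$ consist of those $y_J$ with $j\in J$. The resulting functions \eqref{eq:p} tend to \eqref{eq:cover}, which is therefore realizable. \qed

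\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:credit}
The exchange in Lemma~\ref{l:swap} is closely related to the cell transfer of Lam and Pylyavskyy \cite{LP}, and to the cluster swapping of Sheffield \cite{Shef}. Indeed, a counting proof of Fishburn's original inequality can be read off from a multilinear coefficient in \cite{LP}. Random cluster representations for two copies of a measure, with their union and intersection fixed, were studied by van den Berg and Gandolfi \cite{BG}.

The alternating inequalities are analogues of the two-copy inequalities of Ginibre \cite{Gin} and Lebowitz \cite{Leb} for ferromagnets. Closest to our setting, Bulatov, Dyer, Goldberg, Jerrum and McQuillan \cite{BDGJM} used nonnegativity of the Fourier coefficients of $F(S)F(\oS)$ to show that some log-supermodular Boolean functions cannot be built from implications and unary weights. We are not aware of an earlier statement of \eqref{eq:higher} for linear extensions with $m\ge4$.

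\subsection{}
Can the factor $4^n$ be removed from Proposition~\ref{p:SP}? For $m=2$ this is the question whether the defect of the XYZ inequality is in $\SP$, see \cite[\S6]{Pak}. The factor records how the two maps $f$ and $g$ are interleaved. For inequalities of Fishburn type, the binomial coefficients in \eqref{eq:defect} already supply this information.

\subsection{}
Theorem~\ref{t:main} concerns inequalities of degree two in which every event occurs once in each product. It would be interesting to describe the valid inequalities for the products $p(S_1)\,p(S_2)\,p(S_3)$, where $[m]=S_1\sqcup S_2\sqcup S_3$. Lemma~\ref{l:swap} has no direct analogue for three maps, since a relation $a\prec b$ can then restrict the two orderings of the values without forcing them to agree.

\end{document}
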